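\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prp}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\X}{\bm{X}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\pzero}{\hat p_2^{(\pi_0)}}
\newcommand{\pba}{\hat p_2^{(\pi_{b,a})}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\rb}{\bar r}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Cov}{\mathrm{Cov}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1.}\ \ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{A Necessary and Sufficient Condition for Dominance of Hierarchical Bayesian Predictive Densities in a Chi-squared Model}
\author{Claude}
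\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the prediction of a Chi-squared variable under the Kullback-Leibler loss. The data are a Chi-squared variable with $n_1$ degrees of freedom and a normal vector with unknown mean, and all three variables share an unknown scale. Hamura and Kubokawa (2020) considered shrinkage priors with two hyperparameters $a$ and $b$. For $b=n_1/2$ and $b=1$, they gave sufficient conditions for the Bayesian predictive density to dominate the best equivariant one. We characterize dominance over the whole family, for every dimension and all positive degrees of freedom. It holds if and only if $b\ge\min\{1,n_1/2\}$ and the risk is not increased when the normal mean is zero. The second requirement is an explicit inequality free of unknown parameters. The proof shows that the risk difference changes sign at most once as the noncentrality increases.
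\end{abstract}

\section{Introduction}
\label{sec:introduction}
Let $\X$, $V$, and $W$ be independent, with
\[
\X\sim{\rm N}_p(\bmu,\eta^{-1}I_p),\qquad \eta V\sim\chi^2(n_1),\qquad \eta W\sim\chi^2(n_2).
\]
The dimension $p\ge1$ and the real numbers $n_1,n_2>0$ are known, while $\bmu\in\mathbb R^p$ and $\eta>0$ are not. Having observed $(\X,V)$, we wish to estimate the density $p_2(\cdot|\eta)$ of $W$. A predictive density $\hat p_2$ is assessed by the Kullback-Leibler risk
\[
R((\bmu,\eta),\hat p_2)=E_{(\bmu,\eta)}\Big[\log\frac{p_2(W|\eta)}{\hat p_2(W;\X,V)}\Big].
\]
One predictive density dominates another if its risk is nowhere larger and somewhere smaller.

For a prior $\pi$, let $\hat p_2^{(\pi)}$ be the posterior mean of $p_2(\cdot|\eta)$. The prior $\pi_0(\bmu,\eta)=\eta^{-1}$ gives the best equivariant predictive density $\pzero$, which ignores $\X$. Hamura and Kubokawa (2020) compared it with the predictive density for the prior of Maruyama and Strawderman (2012),
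\[
\pi_{b,a}(\bmu,\eta)=\int_0^1{\rm N}_p\Big(\bmu\,\Big|\,\bm 0_p,\frac{1-\ga}{\ga\eta}I_p\Big)(1-\ga)^{b-1}\ga^{-a-1}\eta^{-a-1}d\ga,\qquad b>0,\quad a<p/2 .
\]
They proved that $\pba$ dominates $\pzero$ in three situations:
\begin{itemize}
\item $b=n_1/2$ and an integral inequality holds, which is also necessary if $n_2=2$;
\item $b=1$, $0\le a<p/2$, and $n_1>2$;
\item $b=1$, $a=p/2-1$, and $p\ge2$.
\end{itemize}
Their arguments use simplifications of the predictive density that occur at these two values of $b$. We are not aware of a dominance result for any other value. In Section \ref{sec:dominance}, we settle the question for all $(b,a)$ and all $(p,n_1,n_2)$: dominance holds if and only if $b\ge\min\{1,n_1/2\}$ and the risk of $\pba$ at $\bmu=\bm0_p$ does not exceed that of $\pzero$.

The use of a normal observation with unknown mean to improve inference on a scale goes back to Stein (1964). Generalized Bayes improvements in point estimation were studied by Brewster and Zidek (1974), Kubokawa (1994), and Maruyama and Strawderman (2006). For the priors with $b=n_1/2$, Maruyama (2026) recently obtained a closed-form sufficient condition for minimaxity of the variance estimator under the entropy loss.

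In prediction, shrinkage priors were shown to be effective for a normal mean by Komaki (2001) and George, Liang and Xu (2006). Kato (2009) and Boisbunon and Maruyama (2014) allowed the variance to be unknown, and our starting point, a ratio of two marginal densities, is the one used in those papers. Komaki (2026) proved that the Jeffreys predictive density is admissible for a single gamma observation, so any improvement on $\pzero$ must use $\X$. Several independent gamma scales are treated by Li and Komaki (2026).

\section{Bayesian Predictive Densities}
\label{sec:densities}
In this section, we express the two predictive densities and their risk difference through one family of functions. Throughout, we write
\[
k=\frac{n_1}{2},\quad l=\frac{n_2}{2},\quad K=k+l,\quad m=\frac p2,\quad \al=\frac p2-a,\quad c=b-1,\quad q(x)=\frac{x}{1+x}.
\]
The symbol $G_s$ denotes a gamma variable with shape $s$ and unit scale. Gamma variables in the same ratio are independent. For $\ka,x>0$, let
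\begin{equation}
M_\ka(x)=\frac{x^\al}{B(\al,\ka)}\int_0^1\frac{\ga^{\al-1}(1-\ga)^{b-1}}{(1+\ga x)^{\al+\ka}}d\ga
=E\Big[\Big(1-\frac{\xi_\ka}{x}\Big)^{c}1(\xi_\ka<x)\Big],\qquad \xi_\ka=\frac{G_\al}{G_\ka}.
\label{eq:M}
\end{equation}
Replacing $\ga$ by $\{1-q(x)\}\ga/\{1-q(x)\ga\}$ gives
\begin{equation}
M_\ka(x)=q(x)^\al L_\ka(q(x)),\qquad
L_\ka(t)=\frac1{B(\al,\ka)}\int_0^1\ga^{\al-1}(1-\ga)^{b-1}(1-t\ga)^{\ka-b}d\ga .
\label{eq:L}
\end{equation}
The function $L_\ka$ is positive and continuous on $[0,1]$, with $L_\ka(1)=1$. Also $L_b\equiv1$.

The first proposition rewrites Propositions 2.1 and 2.2 of Hamura and Kubokawa (2020).

\begin{prp}
\label{prp:density}
For $\X\ne\bm0_p$,
\[
\pzero(w;\X,V)=\frac{V^kw^{l-1}}{B(k,l)(V+w)^K},\qquad
\frac{\pba(w;\X,V)}{\pzero(w;\X,V)}=\frac{M_K(\|\X\|^2/(V+w))}{M_k(\|\X\|^2/V)}.
\]
\end{prp}

Let $\beta\sim{\rm Beta}(k,l)$ and define
\[
\phi(x)=E[\log M_k(x/\beta)]-\log M_K(x),\qquad H(s)=E[\phi(G_s/G_K)],\qquad x,s>0.
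\]

\begin{prp}
\label{prp:risk}
The function $\phi$ is bounded and continuous, with $\phi(0+)>0$ and $\phi(\infty)=0$. The difference $R((\bmu,\eta),\pba)-R((\bmu,\eta),\pzero)$ depends only on $\theta=\eta\|\bmu\|^2$ and equals
\[
\Delta(\theta)=E\Big[\phi\Big(\frac{\|\X\|^2}{V+W}\Big)\Big]=e^{-\theta/2}\sum_{j=0}^\infty\frac{(\theta/2)^j}{j!}H(m+j).
\]
\end{prp}

\section{Dominance Conditions}
\label{sec:dominance}
In this section, we determine when $\pba$ dominates $\pzero$. Let $\psi$ be the digamma function and let
\[
I(\ka)=\int_0^1\{\log L_\ka(t)\}\frac{t^{m-1}(1-t)^{\ka-1}}{B(m,\ka)}dt .
\]

\begin{thm}
\label{thm:main}
Let $p\ge1$, $n_1,n_2>0$, $b>0$, and $a<p/2$. Then $\pba$ dominates $\pzero$ if and only if $b\ge\min\{1,n_1/2\}$ and
\begin{equation}
\Big(\frac p2-a\Big)\Big\{\psi\Big(\frac{n_1+n_2+p}{2}\Big)-\psi\Big(\frac{n_1+p}{2}\Big)\Big\}\le I\Big(\frac{n_1+n_2}{2}\Big)-I\Big(\frac{n_1}{2}\Big).
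\label{eq:condition}
\end{equation}
In that case the risk is strictly reduced at every $\bmu\ne\bm0_p$. It is strictly reduced at $\bmu=\bm0_p$ if and only if the inequality in (\ref{eq:condition}) is strict.
\end{thm}

The left side of (\ref{eq:condition}) minus the right side is $\Delta(0)$. When $b=n_1/2$, the term $I(n_1/2)$ vanishes, and the condition in Theorem 3.1 of Hamura and Kubokawa (2020) results from replacing $I(K)$ by a lower bound. Theorem \ref{thm:main} is a consequence of the following description of the risk difference.

\begin{thm}
\label{thm:shape}
Let $a<p/2$.
\begin{itemize}
\item[{\rm(i)}] Suppose that $b\ge\min\{1,n_1/2\}$. Then there is $x_0\in(0,\infty]$ such that $\phi>0$ on $(0,x_0)$ and $\phi\le0$ on $[x_0,\infty)$. Consequently, $\Delta(\theta_1)\le0$ implies $\Delta(\theta_2)<0$ for all $\theta_2>\theta_1$, and $H(s_1)\le0$ implies $H(s_2)<0$ for all $s_2>s_1$.
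\item[{\rm(ii)}] Suppose that $b<\min\{1,n_1/2\}$. Then $\Delta(\theta)>0$ for all sufficiently large $\theta$.
\end{itemize}
\end{thm}

Next we describe the set $\mathcal A(b)$ of those $a<p/2$ for which $\pba$ dominates $\pzero$.

\begin{cor}
\label{cor:range}
The set $\mathcal A(b)$ is nonempty if and only if $b\ge\min\{1,n_1/2\}$. Moreover, the following hold.
\begin{itemize}
\item[{\rm(i)}] $\mathcal A(1)=[0,p/2)$ for all $n_1,n_2>0$.
\item[{\rm(ii)}] If $n_1/2\le b<1$, then $\mathcal A(b)\supset[0,p/2)$.
\item[{\rm(iii)}] If $b>1$, then $\mathcal A(b)\subset(0,p/2)$, and $\mathcal A(b)$ contains every $a<p/2$ close enough to $p/2$.
\end{itemize}
\end{cor}

\begin{cor}
\label{cor:threshold}
Suppose that $n_1/2\le b\le(n_1+n_2)/2$. Then equality holds in (\ref{eq:condition}) for exactly one value $a^*<p/2$, and $\mathcal A(b)=[a^*,p/2)$. The sign of $a^*$ is that of $b-1$.
\end{cor}

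Thus the exact range of $a$ is an interval for both $b=1$ and $b=n_1/2$. Part (iii) of Corollary \ref{cor:range} also shows that $(b,a)=(n_1/2,0)$ never gives dominance when $n_1>2$, as the simulations of Hamura and Kubokawa (2020) had suggested. The restriction on $b$ in Theorem \ref{thm:main} does not follow from (\ref{eq:condition}), since Lemma \ref{lem:quantile} below shows that (\ref{eq:condition}) holds for $a=0$ and every $b<1$.

For the remaining values of $b$, Theorem \ref{thm:main} decides whether any given $a$ belongs to $\mathcal A(b)$, but we have not proved that $\mathcal A(b)$ is an interval.

\section{Appendix}
Section \ref{subsec:lemmas} collects the lemmas, and Section \ref{subsec:proofs} contains the proofs of the results stated above. The main step is to control the sign of $\phi'$. We write $x\phi'(x)$ as the difference of two functions, one of which solves a Riccati equation, and study the residual of the other in that equation.

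We use two standard facts repeatedly. First, two monotone functions of one random variable have nonnegative covariance if they move in the same direction, and nonpositive covariance otherwise. Second, suppose that $f\le0$ to the left of $y_0$, that $f\ge0$ to the right of $y_0$, and that $h$ is nondecreasing. Then $\int hf\ge h(y_0)\int f$ with respect to any measure for which the integrals exist.

\subsection{Lemmas}
\label{subsec:lemmas}
Let $\D$ be the operator $(\D h)(x)=xh'(x)$, let $F$ be the Gauss hypergeometric function, and put
\[
r_\ka=\frac{\D M_\ka}{M_\ka},\qquad r=r_k,\qquad g=-\D r,\qquad P=k+\al-c,\qquad Q=\al c .
\]

\begin{lem}
\label{lem:riccati}
The function $r_\ka$ is smooth on $[0,\infty)$, with $r_\ka(0)=\al$ and $r_\ka\le\al$. For $x>0$,
\begin{gather}
r_\ka(x)=\al\frac{F(\al+1,\al+\ka;\al+b;-x)}{F(\al,\al+\ka;\al+b;-x)},\label{eq:ratio}\\
(1+x)(\D r_\ka+r_\ka^2)+(c-\al+\ka x)r_\ka-Q=0,\label{eq:riccati}\\
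r(x)-r_K(x)<lq(x).\label{eq:gap}
\end{gather}
\end{lem}

\begin{pf}
By (\ref{eq:M}), $x^{-\al}M_\ka(x)$ is positive, decreasing, and proportional to $F(\al,\al+\ka;\al+b;-x)$. This gives the first assertions and (\ref{eq:ratio}). The hypergeometric equation becomes
\[
(\D-\al)(\D+c)M_\ka+x\D(\D+\ka)M_\ka=0,
\]
which is (\ref{eq:riccati}). By Pfaff's transformation, with $q=q(x)$,
\begin{equation}
M_\ka(x)=\frac{q^\al(1-q)^\ka}{\Gamma(\ka)}\sum_{j=0}^\infty\frac{\Gamma(\al+\ka+j)\Gamma(b+j)}{\Gamma(\al+b+j)\,j!}q^j .
\label{eq:series}
\end{equation}
Hence $(1+x)^lM_K/M_k$ is a ratio of two power series in $q$ with positive coefficients, and the ratio of the coefficients is strictly increasing in $j$. Its logarithmic derivative is therefore positive, which is (\ref{eq:gap}).
\end{pf}

For $\ka=k$, equation (\ref{eq:riccati}) can be written as
\begin{equation}
g=r^2+kr-S,\qquad S(y)=\frac{Pr(y)+Q}{1+y}.
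\label{eq:S}
\end{equation}
The range $b\ge\min\{1,k\}$ is the union of the ranges $1\le b<k$ and $b\ge k$. The next two lemmas give the shape of $r$ in each.

\begin{lem}
\label{lem:convex}
Suppose that $1\le b<k$. Then $r>0$ and $P>1$. As a function of $q=q(y)\in[0,1)$, $r$ is convex and its derivative lies in $(1-P,0)$.
\end{lem}

\begin{pf}
Since $c\ge0$, differentiating $M_k(y)=E[(1-\xi_k/y)^c1(\xi_k<y)]$ shows that $r>0$. Also $P>1$ and $Q\ge0$. Let dots denote derivatives in $q$. By (\ref{eq:S}),
\[
q(1-q)\dot r=-r^2-kr+(1-q)(Pr+Q).
\]
Put $A=1-2q+2r+k-(1-q)P$, so that $A=\al+b$ at $q=0$. Differentiating twice, we obtain
\begin{align}
q(1-q)\ddot r+A\dot r&=-(Pr+Q),\label{eq:d1}\\
q(1-q)\dddot r+(A+1-2q)\ddot r&=-2\dot r(\dot r+P-1).\label{eq:d2}
\end{align}
By (\ref{eq:d1}), $\dot r(0)=-\al(\al+k)/(\al+b)<0$. At a first zero of $\dot r$, the same equation would give $\ddot r<0$, which is impossible. Thus $\dot r<0$ throughout. Next,
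\[
\dot r(0)+P-1=\frac{b(k-b)}{\al+b}>0,
\]
so $\ddot r(0)>0$ by (\ref{eq:d2}). At a first zero of $\ddot r$ we would have $\dot r\ge\dot r(0)$, and then (\ref{eq:d2}) would give $\dddot r>0$. This is again impossible. Hence $\ddot r>0$ and $\dot r\ge\dot r(0)>1-P$.
\end{pf}

\begin{lem}
\label{lem:stieltjes}
Suppose that $b\ge k$. Then there is a probability measure $\nu$ on $[0,1]$, not concentrated at $0$, such that
\begin{equation}
r(y)=\al\int\frac{\nu(dt)}{1+ty},\qquad g(y)=\al\int\frac{q(ty)}{1+ty}\nu(dt).
\label{eq:stieltjes}
\end{equation}
In particular, $r$ is positive and convex, $r'<0$, $(1+y)r(y)$ is nondecreasing, and $g<r$. If in addition $P\ge0$, then $(1+y)r''(y)>-r'(y)$.
\end{lem}

\begin{pf}
K\"ustner (2002, Theorem 1.5) proved that if $-1\le a'\le c'$ and $0<b'\le c'$, then
\[
\frac{F(a'+1,b';c';z)}{F(a',b';c';z)}=\int_{[0,1]}\frac{\nu(dt)}{1-tz},\qquad z\in\mathbb C\setminus[1,\infty),
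\]
for a probability measure $\nu$; see also Dyachenko and Karp (2021, Example 2). Applying this to (\ref{eq:ratio}) gives (\ref{eq:stieltjes}). The measure is not concentrated at $0$ because $M_k$ is bounded. The stated properties of $r$ and $g$ follow.

For the last assertion, let $w=-(1+y)r'$. Then $w\le r$, because $(1+y)r$ is nondecreasing. By (\ref{eq:S}), $yw=(1+y)(r^2+kr)-Pr-Q$. Two differentiations yield
\[
yw''+\Big(2+2r+k-\frac P{1+y}\Big)w'=r'\Big\{2(r-w)+k+\frac P{1+y}\Big\}<0 .
\]
The coefficient of $w'$ is $\al+b+1$ at $y=0$, so $w'(0)<0$. At a first zero of $w'$ we would have $w''<0$, which is impossible. Thus $w'<0$, as claimed.
\end{pf}

\begin{lem}
\label{lem:crossing}
Let $1/2<\tau<1$ and consider the following two cases.
\begin{itemize}
\item[{\rm(i)}] $1\le b<k$ and $\Psi=g-\tau r(1+r)$.
\item[{\rm(ii)}] $P<0$ (so that $b>k$) and $\Psi=g-\tau r$.
\end{itemize}
In each case there is $y_0\in(0,\infty]$ such that $\Psi<0$ on $(0,y_0)$ and $\Psi>0$ on $(y_0,\infty)$. In case {\rm(ii)}, $\Psi<0$ everywhere if $\tau\ge k$.
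\end{lem}

\begin{pf}
Write $\Psi=g-r(\tau+\ep r)$, with $\ep=\tau$ in case (i) and $\ep=0$ in case (ii). Let
\[
\ep'=1-\ep,\quad k'=k-\tau,\quad P'=P-k',\quad N(r)=r(k'+\ep'r),\quad A(r)=Pr+Q .
\]
Then $\Psi=N(r)-S$ by (\ref{eq:S}), and $\Psi(0+)<0$. We have $A(r)>0$. This is clear in case (i), and in case (ii) it follows from $A(r)\ge A(\al)=\al(\al+k)$. Since $S=(1-q)A$,
\[
A\,\D\Psi=-g(N'A-PS)+S(A-S).
\]
Substituting $S=N-\Psi$ and $g=r(\tau+\ep r)+\Psi$, we find that
\begin{equation}
\D\Psi+h\Psi=-\frac{rC(r)}{A(r)},\qquad C(r)=(\tau+\ep r)(N'A-PN)-(k'+\ep'r)(A-N),
\label{eq:Psi}
\end{equation}
for a continuous function $h$ on $(0,\infty)$. Here $C(r)=\sum_{i=0}^3C_ir^i$, where
\begin{align*}
C_3&=\ep'(\ep P+\ep'),& C_2&=\ep'\{(1+\tau)k'-(1-\tau)P'+2\ep Q\},\\
C_1&=\{(2\tau-1)\ep'+\ep k'\}Q-k'P',& C_0&=-(1-\tau)k'Q .
\end{align*}

In case (i), $C_3>0\ge C_0$ and $k'>\ep'$. If $C_1>0$, then $P'<(3\tau-1)Q\le2\tau Q$, and so $C_2>0$. In case (ii) with $\tau<k$, we have $P'<0<Q$, and so $C_3,C_2,C_1>0>C_0$. In both situations the coefficients have at most one change of sign. By Descartes' rule, $C$ is either positive on $(0,\infty)$, or negative below a single root and positive above it.

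Now $r(y)$ is strictly decreasing. By (\ref{eq:Psi}), the product of $\Psi$ with a positive integrating factor is therefore strictly decreasing and then strictly increasing, where either phase may be absent. This product is negative near $0$, which proves the first assertion in these situations.

It remains to treat case (ii) with $k'\le0$. At a zero of $\Psi$ we have $N=S>0$, so $r+k'>0$ and
\[
C(r)=A\{(2\tau-1)r-(1-\tau)k'\}+N(r+k'-\tau P)>0 .
\]
Thus $\D\Psi<0$ at any zero of $\Psi$. Since $\Psi$ is negative near $0$, it has no zero.
\end{pf}

In the next three lemmas we assume that $b\ge\min\{1,k\}$. For $x>0$, let $Y=x/\beta$. Its density is
\[
f_x(y)=\frac{x^k(y-x)^{l-1}y^{-K}}{B(k,l)},\qquad y>x .
\]
Inside an expectation, functions such as $r$, $g$, and $S$ are evaluated at $Y$. Define
\[
\rb(x)=E[r],\qquad v(x)={\rm Var}(r),\qquad T(x)=E[(Y-x)S],\qquad \delta=\rb-r_K .
\]
Since $0<r\le\al$, equation (\ref{eq:S}) shows that $g$, $\D g$, $(1+y)S$, and $(1+y)\D S$ are bounded. This justifies the differentiations under the expectation below. In particular, $\D\phi=\delta$ and $\D\rb=-E[g]$.

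The residual of $\rb$ in the equation satisfied by $r_K$ is
\[
\Ec(x)=(1+x)(\D\rb+\rb^2)+(c-\al+Kx)\rb-Q .
\]
Subtracting (\ref{eq:riccati}) with $\ka=K$, we obtain
\begin{equation}
(1+x)\D\delta+\{(1+x)(\rb+r_K)+c-\al+Kx\}\delta=\Ec .
\label{eq:delta}
\end{equation}

\begin{lem}
\label{lem:residual}
We have
\begin{align}
\Ec&=lx\rb-T-(1+x)v,\label{eq:E1}\\
\D T&=kT-lxE[S].\label{eq:DT}
\end{align}
If $r+g=O(y^{-\tau})$ as $y\to\infty$ for some $\tau\ge0$ with $k+\tau>1$, then also
\begin{equation}
\Ec=E[(Y-x)(2g-r-r^2)]-(1+x)v .
\label{eq:E2}
\end{equation}
\end{lem}

\begin{pf}
By (\ref{eq:S}), $(1+x)(\D r+r^2+kr)+(y-x)S=Pr+Q$. Taking expectations gives (\ref{eq:E1}).

Let $h$ be smooth with $|h|+|\D h|=O(y^{-\tau})$, where $k+\tau>1$. Integrating the derivative of $y(y-x)f_x(y)h(y)$ over $(x,\infty)$ gives
\begin{equation}
lxE[h]=E[(Y-x)\{(k-1)h-\D h\}].
\label{eq:stein}
\end{equation}
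Since $T=E[(1-\beta)YS]$, we have $\D T=E[(Y-x)(S+\D S)]$. Thus (\ref{eq:DT}) is (\ref{eq:stein}) with $h=S$. Finally, (\ref{eq:E2}) follows from (\ref{eq:E1}), (\ref{eq:S}), and (\ref{eq:stein}) with $h=r$.
\end{pf}

The change of variables in the next proof is that of Dixon (1905) and Anderson (1991).

\begin{lem}
\label{lem:variance}
Suppose that $1\le b<k$. Then
\[
(1+x)v(x)=E[(Y-x)g(Y)J(x,Y)],
\]
where $J(x,y)$ is defined for $0<x<y$, is strictly decreasing in each argument, and satisfies
\begin{equation}
0<J(x,y)<\frac{P}{(k-1)(1+y)} .
\label{eq:Jbound}
\end{equation}
\end{lem}

\begin{pf}
Writing $r(Y)=r(\infty)+\int1(Y\le y)|r'(y)|dy$, we have
\begin{equation}
v=\int_x^\infty\frac{g(y)}{y}\Big[\int_x^y\int_y^\infty\{r(y_1)-r(y_2)\}f_x(y_1)f_x(y_2)\,dy_2\,dy_1\Big]dy .
\label{eq:hoeffding}
\end{equation}
Let $\sigma(y_1,y_2)=\{r(y_1)-r(y_2)\}/\{q(y_2)-q(y_1)\}$. By Lemma \ref{lem:convex}, $0<\sigma<P$ and $\sigma$ is nonincreasing in each argument.

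For fixed $x<y$, define $(u_1,u_2)$ by the polynomial identity
\begin{equation}
(t-y_1)(t-y_2)=(t-x)(t-y)-u_1x(t-y)-u_2y(t-x).
\label{eq:poly}
\end{equation}
This is a bijection from $(x,y)\times(y,\infty)$ onto $(0,\infty)^2$. Evaluating (\ref{eq:poly}) at $t=x$, $0$, and $-1$ gives
\begin{gather*}
(y_1-x)(y_2-x)=u_1x(y-x),\qquad y_1y_2=xy(1+u_1+u_2),\\
(1+y_1)(1+y_2)=(1+x)(1+y)\{1+u_1q(x)+u_2q(y)\}.
\end{gather*}
Also $y_1+y_2=x+y+u_1x+u_2y$, so $(y_2-y_1)\,dy_1dy_2=xy(y-x)\,du_1du_2$. It follows that
\[
(y_2-y_1)f_x(y_1)f_x(y_2)\,dy_1dy_2=y(y-x)f_x(y)\,\Pi(du),\qquad
\Pi(du)=\frac{u_1^{l-1}\,du_1du_2}{B(k,l)(1+u_1+u_2)^K}.
\]
The total mass of $\Pi$ is $1/(k-1)$. Since $q(y_2)-q(y_1)=(y_2-y_1)/\{(1+y_1)(1+y_2)\}$, equation (\ref{eq:hoeffding}) gives the required representation with
\[
J(x,y)=\frac1{1+y}\int\frac{\sigma(y_1,y_2)}{1+u_1q(x)+u_2q(y)}\Pi(du).
\]
The bound (\ref{eq:Jbound}) is immediate.

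For fixed $u$, the points $y_1$ and $y_2$ solve $u_1x/(t-x)+u_2y/(t-y)=1$. The left side is decreasing in $t$ on $(x,y)$ and on $(y,\infty)$, and it is increasing in $x$ and in $y$. Hence both roots increase with $x$ and with $y$. This proves the monotonicity of $J$.
\end{pf}

\begin{lem}
\label{lem:key}
If $\Ec(x)=0$ and $\delta(x)\ge0$, then $\Ec>0$ on some interval $(x,x+\ep)$ with $\ep>0$.
\end{lem}

\begin{pf}
{\it Case 1: $1\le b<k$.} Let $\chi=r(1+r)/g$ and $\Omega(x,y)=2-\chi(y)-J(x,y)$. Since $k>1$, we may use (\ref{eq:E2}) with $\tau=0$. Together with Lemma \ref{lem:variance}, it gives
\begin{equation}
B(k,l)x^{-k}\Ec(x)=\int_x^\infty(y-x)^ly^{-K}g(y)\Omega(x,y)\,dy .
\label{eq:Omega}
\end{equation}
We claim that if $x<y_1<y_2$ and $\Omega(x,y_1)\ge0$, then $\Omega(x,y_2)>0$.

Suppose first that $\chi(y_2)>1$. Since $\chi(y_1)<2$, the inequality $\chi(y_1)<\chi(y_2)$ would give some $\tau\in(1/2,1)$ with $\chi(y_1)<1/\tau<\chi(y_2)$, contrary to Lemma \ref{lem:crossing}(i). Hence $\chi(y_2)\le\chi(y_1)$, and the claim follows from the monotonicity of $J$.

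Suppose next that $\chi(y_2)\le1$. By (\ref{eq:S}), $S(y_2)\le(k-1)r(y_2)$. As $Q\ge0$, this implies $P\le(k-1)(1+y_2)$. Then $J(x,y_2)<1$ by (\ref{eq:Jbound}), and the claim follows again.

Now let $x'>x$. The ratio $(y-x')_+^l/(y-x)^l$ is nonnegative and nondecreasing in $y>x$. By the claim and $\Ec(x)=0$,
\[
\int_{x'}^\infty(y-x')^ly^{-K}g(y)\Omega(x,y)\,dy\ge0 .
\]
Since $\Omega(x',y)>\Omega(x,y)$, equation (\ref{eq:Omega}) gives $\Ec(x')>0$.

\smallskip
{\it Preparation for $b\ge k$.} We shall show that $\D\Ec(x)>0$. Keep $x$ fixed and define
\[
\la(y)=lx-(1+x)\{r(y)-\rb(x)\},\qquad y\ge x .
\]
Since $\rb(x)\ge r_K(x)$, inequality (\ref{eq:gap}) gives $\la(x)>0$. By Lemma \ref{lem:stieltjes}, $\la$ is increasing and concave. Therefore $\la>0$, and $\la(y)/(y-x)$ is strictly decreasing. By (\ref{eq:E1}) and $\Ec(x)=0$,
\begin{equation}
T=lx\rb-(1+x)v=E[\la r]>0,\qquad E[\la g]=lxE[g]-(1+x)\Cov(r,g).
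\label{eq:lambda}
\end{equation}
We differentiate (\ref{eq:E1}), using $\D v=-2\Cov(r,g)$, and then apply (\ref{eq:lambda}). At the point $x$ this gives
\begin{equation}
\D\Ec=T-\D T-E[\la g]+\Cov\big(r,\,r+(1+x)g\big).
\label{eq:DE}
\end{equation}

\smallskip
{\it Case 2: $b\ge k$ and $P\ge0$.} For $y\ge x$, Lemma \ref{lem:stieltjes} gives
\[
\frac{d}{dy}\{r+(1+x)g\}=x|r'|-(1+x)yr''<\{x-(1+x)q(y)\}|r'|\le0 .
\]
Hence the covariance in (\ref{eq:DE}) is positive. It suffices to show that $T-\D T\ge E[\la g]$.

For $0<t\le1$, regard the following as functions of $x$:
\[
N_t=E\Big[\frac{Y-x}{1+tY}\Big],\qquad
\bar q_t=1-\frac{\D N_t}{N_t}=\frac1{N_t}E\Big[\frac{(Y-x)q(tY)}{1+tY}\Big].
\]
The probability densities proportional to $(y-x)_+^ly^{-K}/(1+y)$ increase with $x$ in likelihood ratio order. Under these densities, $T/N_1$ is the mean of the nonincreasing function $Pr+Q$, and $N_t/N_1$ is the mean of the nondecreasing function $(1+y)/(1+ty)$. Thus $T/N_1$ is nonincreasing in $x$ and $N_t/N_1$ is nondecreasing in $x$. Equivalently,
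\begin{equation}
T-\D T\ge\bar q_1T,\qquad \bar q_t\le\bar q_1 .
\label{eq:qbar}
\end{equation}
Since $\la(y)/(y-x)$ is decreasing and $q(ty)$ is increasing in $y$,
\[
E\Big[\frac{\la\,q(tY)}{1+tY}\Big]\le\bar q_t\,E\Big[\frac{\la}{1+tY}\Big]\le\bar q_1E\Big[\frac{\la}{1+tY}\Big].
\]
The inequality between the outer terms is trivial for $t=0$. Integrating it with respect to $\al\nu(dt)$ and using (\ref{eq:stieltjes}), we get $E[\la g]\le\bar q_1E[\la r]=\bar q_1T$. With (\ref{eq:qbar}), this finishes Case 2.

\smallskip
{\it Case 3: $P<0$.} Substitute (\ref{eq:DT}) and $S=r^2+kr-g$ into (\ref{eq:DE}). By (\ref{eq:lambda}),
\begin{equation}
\D\Ec=lxE[r^2]+\{1+k(1+x)\}v+T-2E[\la g]>lx\rb^2-(2\tau-1)T,
\label{eq:DE3}
\end{equation}
where $\tau=E[\la g]/E[\la r]<1$. There is nothing more to prove if $\tau\le1/2$, so assume that $\tau>1/2$.

Since $E[\la(g-\tau r)]=0$, the function $g-\tau r$ takes both signs on $(x,\infty)$. By Lemma \ref{lem:crossing}(ii), we have $\tau<k$, and $g-\tau r$ changes sign once, from negative to positive. In particular $-\D\log r>\tau$ for large $y$, so $g<r=O(y^{-\tau})$. As $k+\tau>1$, formula (\ref{eq:E2}) applies, and $A=E[(Y-x)r]$ is finite.

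Because $(y-x)/\la(y)$ is increasing, the sign change gives $E[(Y-x)g]\ge\tau A$. Because $(1+y)r$ is nondecreasing and $r$ is decreasing,
\[
E[(1+Y)r^2]\le\rb\,E[(1+Y)r]=\rb A+(1+x)\rb^2 .
\]
Hence, by (\ref{eq:E2}),
\[
0=\Ec(x)=E[(Y-x)(2g-r)]-E[(1+Y)r^2]+(1+x)\rb^2\ge(2\tau-1-\rb)A .
\]
Thus $2\tau-1\le\rb$. Since $0<T\le lx\rb$, inequality (\ref{eq:DE3}) gives $\D\Ec>0$.
\end{pf}

The last lemma holds for every $b>0$. Comparing quantiles in this setting is an idea of Kato (2009), also used by Hamura and Kubokawa (2020) for $b=1$.

\begin{lem}
\label{lem:quantile}
The sign of $H(\al)$ is that of $b-1$.
\end{lem}

\begin{pf}
Let $z_\ka$ be the quantile function of $\xi_\ka$. Since $\xi_k$ has the law of $\xi_K/\beta$ with independent factors, $H(\al)=E[\log M_k(\xi_k)]-E[\log M_K(\xi_K)]$. By (\ref{eq:M}),
\[
E[\log M_\ka(\xi_\ka)]=\int_0^1\log\Big[\int_0^\omega\Big\{1-\frac{z_\ka(\omega')}{z_\ka(\omega)}\Big\}^cd\omega'\Big]d\omega .
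\]
The variable $\log\xi_K$ has a log-concave density. Adding an independent variable to such a variable does not decrease the distance between any two quantiles (Lewis and Thompson (1981)). Therefore
\[
\frac{z_k(\omega')}{z_k(\omega)}\le\frac{z_K(\omega')}{z_K(\omega)},\qquad 0<\omega'<\omega<1 .
\]
The inequality is strict on a nonempty open set, since $\log\xi_k$ has larger variance than $\log\xi_K$. The result follows.
\end{pf}

\subsection{Proofs}
\label{subsec:proofs}

\begin{pf}[Proof of Proposition \ref{prp:density}]
Hamura and Kubokawa (2020) give the stated formula for $\pzero$ and show that $\pba=w^{l-1}A_K(V+w)/\{B(k+\al,l)A_k(V)\}$, where
\[
A_\ka(u)=\int_0^1\frac{\ga^{\al-1}(1-\ga)^{b-1}}{(u+\ga\|\X\|^2)^{\al+\ka}}d\ga=\frac{B(\al,\ka)}{u^\ka\|\X\|^{2\al}}M_\ka\Big(\frac{\|\X\|^2}u\Big).
\]
It remains to note that $B(\al,K)B(k,l)=B(\al,k)B(k+\al,l)$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prp:risk}]
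By (\ref{eq:L}),
\[
\phi(x)=\al E\Big[\log\frac{q(x/\beta)}{q(x)}\Big]+E[\log L_k(q(x/\beta))]-\log L_K(q(x)).
\]
Here $1\le q(x/\beta)/q(x)\le1/\beta$, and $\log L_k$ and $\log L_K$ are bounded. Dominated convergence shows that $\phi$ is bounded and continuous, that $\phi(\infty)=0$, and that
\[
\phi(0+)=\log\frac{B(\al,K)}{B(\al,k)}-\al E[\log\beta]=\log E[\beta^\al]-E[\log\beta^\al]>0 .
\]
The ratio $V/(V+W)$ has the law of $\beta$ and is independent of $(\X,V+W)$. Proposition \ref{prp:density} therefore gives the first expression for $\Delta(\theta)$. The second is the Poisson mixture representation of the noncentral Chi-squared distribution.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:shape}]
For part (i), suppose that $\phi(x_1)\le0<\phi(x_2)$ for some $x_1<x_2$. Since $\phi(0+)>0$ and $\phi(\infty)=0$, the function $\delta=\D\phi$ is negative, positive, and negative at three successive points. Hence there are $0<x'<x''<\infty$ such that $\delta>0$ on $(x',x'')$ and $\delta(x')=\delta(x'')=0$.

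By (\ref{eq:delta}), there is a positive integrating factor $h$ with $\D(h\delta)=h\Ec/(1+x)$. Let $x_*\in(x',x'')$ maximize $h\delta$ over $[x',x'']$. Then $\Ec(x_*)=0$ and $\delta(x_*)>0$. By Lemma \ref{lem:key}, $h\delta$ is strictly increasing just to the right of $x_*$, which is a contradiction. Thus $x_0=\inf\{x:\phi(x)\le0\}$ has the required property.

Let $U=\|\X\|^2/(V+W)$. The variable $q(U)$ has a noncentral beta distribution, and these distributions have strictly monotone likelihood ratio in $\theta$. Let $\theta_1<\theta_2$, and let $\ell$ be the strictly increasing ratio of the corresponding densities of $U$. If $\Delta(\theta_1)\le0$, then $x_0<\infty$ and
\[
\Delta(\theta_2)-\ell(x_0)\Delta(\theta_1)=E_{\theta_1}[\phi(U)\{\ell(U)-\ell(x_0)\}]<0 .
\]
Hence $\Delta(\theta_2)<0$. The same argument applies to $H$, because $q(G_s/G_K)\sim{\rm Beta}(s,K)$.

For part (ii), we have $-1<c<0$ and $b<k$. Let $\omega(t)=(1-t)^c1(t<1)-1$, so that $\omega(t)=|c|t+O(t^2)$ as $t\to0$. By (\ref{eq:M}),
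\[
M_\ka(y)-1=E[\omega(\xi_\ka/y)]=\frac{y^{-\ka}}{B(\al,\ka)}\int_0^\infty\frac{\omega(t)t^{\al-1}}{(t+1/y)^{\al+\ka}}dt .
\]
The range $t>1/2$ contributes $O(y^{-\ka})$. Expanding $\omega$ on $t\le1/2$ when $\ka\ge1$, and using dominated convergence, we find that as $y\to\infty$,
\[
\log M_\ka(y)=\begin{cases}
\{|c|\al/(\ka-1)+o(1)\}\,y^{-1},&\ka>1,\\
\{|c|\al+o(1)\}\,y^{-1}\log y,&\ka=1,\\
\{\zeta_\ka+o(1)\}\,y^{-\ka},&\ka<1,
\end{cases}
\qquad \zeta_\ka=\int_0^\infty\frac{\omega(t)t^{-\ka-1}}{B(\al,\ka)}dt .
\]
If $k<1$, then $\zeta_k$ is strictly decreasing in $b$. It vanishes at $b=k$, where $M_k=q^\al=1+O(1/y)$. Thus $\zeta_k>0$ for $b<k$.

In every case, then, $\log M_k(y)>0$ for large $y$. Since $x/\beta\ge x$, Fatou's lemma applies to $E[\log M_k(x/\beta)]$ after division by the rate shown above. If $k\le1$, this expectation is at least a positive multiple of that rate, while $\log M_K(x)$ is of smaller order. If $k>1$, then $E[\beta]=k/K$ gives
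\[
\liminf_{x\to\infty}x\phi(x)\ge|c|\al\Big\{\frac{k}{K(k-1)}-\frac1{K-1}\Big\}=\frac{|c|\al l}{K(K-1)(k-1)}>0 .
\]
Hence $\phi(x)>0$ for all large $x$.

In the integral
\[
B(s,K)H(s)=\int_0^1\phi\Big(\frac t{1-t}\Big)t^{s-1}(1-t)^{K-1}dt,
\]
the integrand is therefore positive on some interval $(t_0,1)$. Since $\phi$ is bounded, the contribution of $(0,t_0)$ is exponentially smaller than that of $(t_0,1)$ as $s\to\infty$. So $H(s)>0$ for large $s$. By Proposition \ref{prp:risk}, $e^{\theta/2}\Delta(\theta)$ is a power series whose coefficients are eventually positive. It is thus positive for large $\theta$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}]
We have $q(G_m/G_\ka)\sim{\rm Beta}(m,\ka)$. By (\ref{eq:L}),
\begin{align}
\Delta(0)=H(m)&=E[\log M_k(G_m/G_k)]-E[\log M_K(G_m/G_K)]\label{eq:null}\\
&=\al\{\psi(K+m)-\psi(k+m)\}+I(k)-I(K).\notag
\end{align}
So (\ref{eq:condition}) says that $\Delta(0)\le0$, which is necessary for dominance. The restriction on $b$ is necessary by Theorem \ref{thm:shape}(ii). If both hold, then $\Delta(\theta)<0$ for all $\theta>0$ by Theorem \ref{thm:shape}(i).
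\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:range}]
Let $b\ge\min\{1,k\}$. Note that $a>0$ means $m>\al$. By Lemma \ref{lem:quantile} and Theorem \ref{thm:shape}(i), we have the following.
\begin{itemize}
\item If $b=1$, then $H(m)$ has the sign of $-a$.
\item If $b<1$ and $a\ge0$, then $H(m)<0$.
\item If $b>1$ and $a\le0$, then $H(m)>0$.
\end{itemize}
By Theorem \ref{thm:main}, it remains to show that $H(m)<0$ when $b>1$ and $\al$ is small.

Let $\beta'$ be an independent copy of $\beta$, and let $Z=\log(\beta'/\beta)$. By (\ref{eq:M}), $M_k(y)=E[M_K(y\beta')]$. Using $\log z\le z-1$, we get
\[
\phi(x)\le E\Big[\frac{M_K(xe^Z)}{M_K(x)}-1\Big]=E\Big[\exp\Big\{\int_0^Zr_K(xe^t)dt\Big\}-1\Big].
\]
For $b>1$ we have $0<r_K\le\al$. By (\ref{eq:ratio}), as $\al\to0$,
\[
\frac{r_K(x)}{\al}\to h(x)=F(1,K;b;-x)=c\int_0^1\frac{(1-\ga)^{c-1}}{(1+\ga x)^K}d\ga ,
\]
and $h$ is strictly decreasing. Let $U=G_m/G_K$ be independent of $Z$. The variable $|Z|e^{k|Z|/2}$ is integrable, so dominated convergence gives
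\[
\limsup_{\al\to0}\frac{H(m)}\al\le E\Big[\int_0^Zh(Ue^t)dt\Big]=\frac12E\Big[\int_0^{|Z|}\{h(Ue^t)-h(Ue^{-t})\}dt\Big]<0 .
\]
The equality uses the symmetry of $Z$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:threshold}]
We regard $\Delta(0)$ as a function of $\al$. The case $b=1$ was settled in the preceding proof.

Suppose that $b<1$. Then $\Delta(0)<0$ for $\al\le m$. By (\ref{eq:series}), $\partial_\al\log M_\ka-\log q$ is an average of the numbers $\psi(\al+\ka+j)-\psi(\al+b+j)$ over $j\ge0$. It therefore lies between $0$ and $\psi(\al+\ka)-\psi(\al+b)$. Since $k\le b\le K$, equation (\ref{eq:null}) gives
\[
\partial_\al\Delta(0)\ge\{\psi(m+K)-\psi(m+k)\}-\{\psi(\al+K)-\psi(\al+k)\}.
\]
The right side is positive for $\al>m$ and has a positive limit as $\al\to\infty$. Hence $\Delta(0)$ has exactly one zero, which exceeds $m$.

Suppose that $b>1$. We show that $\Delta(0)$ is convex in $\al$. By (\ref{eq:M}) and $M_b=q^\al$, we have $M_k(x)=E[q(x\beta'')^\al]$, where $\beta''\sim{\rm Beta}(k,b-k)$, with $\beta''=1$ if $b=k$. Thus $\log M_k(x)$ is convex in $\al$. On the other hand,
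\[
M_K(x)=\frac1{\Gamma(\al)}\int_0^\infty t^{\al-1}e^{-t}\varphi(t/x)\,dt,\qquad
\varphi(t)=\frac1{\Gamma(K)}\int_t^\infty(z-t)^{b-1}z^{K-b}e^{-z}dz .
\]
Since $1<b\le K$, the last integrand is jointly log-concave in $(t,z)$. Its marginal $\varphi$ is therefore log-concave (Pr\'ekopa (1973)). For any integrable log-concave function $f$ on $(0,\infty)$, the function $\al\mapsto\int_0^\infty t^{\al-1}f(t)dt/\Gamma(\al)$ is log-concave (Karlin, Proschan and Barlow (1961), Borell (1973)). So $\log M_K(x)$ is concave in $\al$, and $\Delta(0)$ is convex by (\ref{eq:null}).

By the preceding proof, $\Delta(0)$ is negative for small $\al$ and positive at $\al=m$. It therefore has exactly one zero, which lies in $(0,m)$.

In each case $\Delta(0)$ is negative to the left of its zero and positive to the right. Theorem \ref{thm:main} completes the proof.
\end{pf}

\end{document}
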